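\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}

\title{Smooth projective varieties do not detect PAC fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field over which every smooth projective geometrically connected variety has a dense set of rational points. If $K$ is perfect, then it is pseudo algebraically closed. We show that this fails for imperfect fields in every characteristic $p$, already among the separable algebraic extensions of $\F_p(t)$. We construct one such field which is not even ample, and another which is ample but not pseudo algebraically closed. The main step produces closed points on a given smooth projective curve whose residue fields contain no new solution of a fixed differential equation.
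\end{abstract}

\subjclass[2020]{12E30, 14G05, 14G17}
\keywords{PAC field, ample field, imperfect field, genus change, derivation}
\maketitle

\section{Introduction}

Two conditions are commonly used to express that varieties over a field $K$ have many rational points. The field is \textit{pseudo algebraically closed} (PAC) if every geometrically integral $K$-variety has a $K$-point. It is \textit{ample}, or \textit{large}, if every smooth $K$-curve with a $K$-point has infinitely many (\cite{Pop}). Separably closed fields and infinite algebraic extensions of finite fields are PAC. Every PAC field is ample, and so is every field with a nontrivial henselian valuation. We refer to \cite{FJ} and \cite{BSF} for background.

It is useful to know how small a class of varieties suffices to test these conditions. Affine plane curves suffice for the PAC property (\cite[Thm 11.2.3]{FJ}). Projective curves are harder to use, because their rational points may all lie at infinity. Koll\'ar overcame this difficulty.

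\begin{theorem}[\cite{Kollar}]
A field $K$ is PAC if and only if every geometrically integral projective plane curve over $K$ has a $K$-point.
\end{theorem}

The curves in this theorem may be singular. We consider the question of whether one can test on varieties that are both smooth and projective. Call $K$ \textit{smoothly PAC} if the $K$-points are Zariski dense in every smooth projective geometrically connected $K$-variety. A perfect smoothly PAC field is PAC, since curves over it have smooth projective models. Over an imperfect field the regular projective model of a curve need not be smooth (\cite{Tate}), and this argument breaks down.

Several fields are known which are close to being PAC without being so. Hrushovski constructed a non-PAC field whose perfect closure is PAC (\cite{Hr}). Geyer and Jarden constructed infinite non-PAC fields, not formally real, all of whose henselizations are separably closed (\cite{GJ}). Further fields with prescribed rational points have been obtained by repeatedly adjoining function fields (\cite{JP}, \cite{JY}).

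In this paper we answer the question in the negative, for the PAC property and for ampleness. Our examples have transcendence degree one over $\F_p$ and satisfy $[K:K^p]=p$. Both values are the least possible, since an example must be imperfect.

\begin{theorem}[Theorem \ref{main}]
Let $\kappa$ be a countable algebraically closed field of characteristic $p>0$, for instance $\overline{\F}_p$, and let $q=p^3$. There are smoothly PAC separable algebraic extensions $K_1$ and $K_2$ of $\kappa(t)$ with the following properties.
\begin{enumerate}
\item The curve $y^q-y=tx^q$ has exactly $q$ points over $K_1$. Thus $K_1$ is not ample.
\item The field $K_2$ is ample, and the curve $y^q-y=tx^q+t^p$ has no point over $K_2$. Thus $K_2$ is not PAC.
\end{enumerate}
\end{theorem}

If fields of infinite transcendence degree are allowed, then a short tower argument gives the following statement, which may be known to experts.

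\begin{theorem}[Theorem \ref{tower}]
Every field of positive characteristic has a regular extension which is smoothly PAC but not ample.
\end{theorem}

The work therefore lies in keeping the extensions algebraic. We need closed points on a given curve whose residue fields give no new points on a second curve. This is a form of diophantine stability, which Mazur and Rubin used to construct non-ample algebraic extensions of $\mathbb{Q}$ (\cite{MR}). The curves in our main theorem are variants of Rosenlicht's form of the additive group (\cite{Ros}). The scarcity of their rational points over function fields, and the use of a derivation to prove it, are classical (compare \cite{Oes}, \cite{Vol}). We apply this argument to the geometric generic member of a pencil and then specialize.

The paper is organized as follows. Section 2 reduces the problem to curves and replaces the two equations above by differential equations, whose solutions can have poles only where the ramification is large. Section 3 studies pencils and proves the stability result (Theorem \ref{stable}). Section 4 deduces the main theorem and records some further properties of the two fields. Section 5 gives the transcendental examples and ends with a stronger statement which we have not been able to prove.

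\section{Preliminaries}

\subsection{Smoothly PAC fields}

\begin{lemma}\label{curves}
Let $K$ be an infinite field over which every smooth projective geometrically connected curve has infinitely many rational points. Then $K$ is smoothly PAC.
\end{lemma}
\begin{proof}
Let $V$ be smooth, projective and geometrically connected of positive dimension, and let $U\subset V$ be nonempty and open. Since $K$ is infinite, Bertini's theorem gives a smooth geometrically connected curve in $V$ which is a linear section over $K$ and meets $U$. All but finitely many of its $K$-points lie in $U$.
\end{proof}

\begin{lemma}\label{perfect}
The perfect closure $K'$ of a smoothly PAC field $K$ of characteristic $p$ is PAC.
\end{lemma}
\begin{proof}
By \cite[Thm 11.2.3]{FJ}, it suffices to find a $K'$-point on every geometrically integral $K'$-curve. Such a curve has a smooth projective model, which is defined over $K^{1/p^r}$ for some $r$. This field is isomorphic to $K$, so it is smoothly PAC. Hence the model, and therefore the curve, has infinitely many $K'$-points.
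\end{proof}

\subsection{Derivations and differents}

Discrete valuations are normalized to have value group $\mathbb{Z}$. We write $\OO_w$ and $\mathfrak{m}_w$ for the ring and the maximal ideal of a valuation $w$.

Let $\Lambda$ be an algebraically closed field, and let $\Lambda(t)\subset N\subset E$ be finite separable extensions. Let $\delta=d/dt$. Let $w$ be a place of $E/\Lambda$ above a place $v$ of $N$, with ramification index $e(w|v)$ and different exponent $d(w|v)$. We use the following standard facts (\cite[Ch. III]{Serre}, \cite[Ch. 4]{Sti}). First,
\begin{equation}\label{dt}
\delta(\OO_w)\subset \mathfrak{m}_w^{-w(dt)},\qquad w(dt)=e(w|v)\,v(dt)+d(w|v).
\end{equation}
Second, if $e_1,\dots,e_n$ is a basis of $E/N$ which is integral over $\OO_v$, then
\begin{equation}\label{disc}
d(w|v)\leq v\bigl(\det(\Tr(e_ie_j))\bigr).
\end{equation}
We also use that a derivation of a ring extends uniquely to every \'etale algebra over it.

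\subsection{Two differential equations}

From now on $p$ is a prime, $q=p^3$, and $f$ denotes one of the polynomials $0$ and $t^p$. Let $W_f$ be the affine curve over $\F_p(t)$ given by
\[
y^q-y=tx^q+f.
\]
Over an algebraic closure, the function $u=y-t^{1/q}x-f^{1/q}$ satisfies $u^q=y$ and identifies $W_f$ with the affine line. So $W_f$ is smooth and geometrically integral.

\begin{definition}
Let $E\supset \F_p(t)$ be a field with a derivation $\delta$ such that $\delta t=1$. We set
\[
\Y_f(E)=\{y\in E \;|\; y^q-y+t\,\delta y=f\}.
\]
\end{definition}

\begin{lemma}\label{points}
If $(x,y)\in W_f(E)$, then $x^q=-\delta y$ and $y\in\Y_f(E)$.
\end{lemma}
\begin{proof}
Apply $\delta$ to the equation of $W_f$ and use $\delta f=0$. Then substitute for $x^q$.
\end{proof}

\begin{lemma}\label{poles}
Let $w$ be a discrete valuation of $E$, and let $d$ be an integer with $\delta(\OO_w)\subset\mathfrak{m}_w^{-d}$. Suppose that $y\in\Y_f(E)$ and $m=-w(y)>0$. Then
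\[
qm\leq -w(f)\qquad\text{or}\qquad (q-1)m\leq d+1-w(t).
\]
In particular, if $w(t)\geq0$ then $(q-1)m\leq d+1$. If moreover $d\leq 2$, then $\Y_f(E)\subset\OO_w$.
\end{lemma}
\begin{proof}
Writing $y$ as a unit times a power of a uniformizer gives $w(\delta y)\geq -m-1-d$. On the other hand, $f-t\,\delta y=y^q-y$ has valuation $-qm$. This gives the alternative. If $w(t)\geq 0$ then $w(f)\geq0$, which excludes the first case. The last assertion holds because $q-1>3$.
\end{proof}

\begin{lemma}\label{base}
Let $k$ be any field of characteristic $p$, and give $k(t)$ the derivation $d/dt$. Then $\Y_0(k(t))=\{y\in k\;|\;y^q=y\}$ and $\Y_{t^p}(k(t))=\emptyset$.
\end{lemma}
\begin{proof}
By Lemma \ref{poles} with $d=0$, every $y\in\Y_f(k(t))$ is a polynomial. If $y$ is not constant, then $y^q-y+t\,\delta y$ has degree $q\deg y>p$, which is impossible. So $y\in k$ and $y^q-y=f$.
\end{proof}

\section{Solutions along a pencil}

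Throughout this section, $\kappa$ is an algebraically closed field of characteristic $p$ and $k$ is a finite separable extension of $\kappa(t)$. The derivation $\delta=d/dt$ of $k$ has kernel $k^p$. For a field $\Lambda\supset\kappa$, we write $\Lambda k$ for the fraction field of $\Lambda\otimes_\kappa k$ and extend $\delta$ to it $\Lambda$-linearly. For a polynomial $P$ over $k$, we write $P^\delta$ for the result of applying $\delta$ to its coefficients.

Let $X$ be a regular projective geometrically integral curve over $k$. Let $T\in k(X)$ define a finite morphism $\pi\colon X\to\PP^1_k$ which is \'etale over $\infty$. In particular, $k(X)/k(T)$ is separable. The integral closure $R$ of $k[T]$ in $k(X)$ has a basis $e_1=1,e_2,\dots,e_n$ over $k[T]$. Put
\[
\Delta=\det(\Tr(e_ie_j))\in k[T].
\]
Then $\pi$ is \'etale away from the zeros of $\Delta$.

\begin{definition}
Such a function $T$ is a \emph{good coordinate} on $X$ if $P^\delta\neq0$ for every monic irreducible factor $P$ of $\Delta$.
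\end{definition}

If $T$ is good, then each such $P$ is coprime to $P^\delta$, since $\deg P^\delta<\deg P$. Also, $\Delta$ has no factor $T-c$ with $c\in\kappa$. Thus $\pi$ is \'etale over every point of $\PP^1(\kappa)$.

We begin with three lemmata which produce good coordinates.

\begin{lemma}\label{shift}
Let $T$ define a finite morphism which is \'etale over $\infty$. Then $T+\lambda t$ is a good coordinate for all but finitely many $\lambda\in\kappa$. The multiplicities of the irreducible factors of $\Delta$ are unchanged.
\end{lemma}
\begin{proof}
Put $T_1=T+\lambda t$. The ring $k[T]$, its element $\Delta$ and the fibre over $\infty$ do not change. A factor $P(T)$ becomes $Q(T_1)=P(T_1-\lambda t)$, and
\[
Q^\delta(T_1)=(P^\delta-\lambda P')(T_1-\lambda t).
\]
The polynomials $P^\delta$ and $P'$ are not both zero, for otherwise $P\in k^p[T^p]$ would be a $p$-th power. So each $P$ excludes at most one value of $\lambda$.
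\end{proof}

\begin{lemma}\label{smoothpencil}
If $X$ is smooth, then it has a good coordinate for which every irreducible factor of $\Delta$ has multiplicity at most $2$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $X$. Choose a line bundle $L$ on $X$ of degree at least $2g+3$, and put $H=H^0(X_{\bar k},L)$. By Riemann--Roch, $H$ surjects onto $H^0(D,L|_D)$ for every effective divisor $D$ of degree at most $4$ on $X_{\bar k}$. Consider the following conditions on $(s_0,s_1)\in H^2$.

(a) \emph{The two sections vanish at a common point.} This has codimension $2$ for each point.

(b) \emph{The form $s_0\,ds_1-s_1\,ds_0$ vanishes to order at least $3$ at a point which is not a common zero.} Say that $s_0$ does not vanish there, and expand $s_1/s_0=a_0+a_1z+a_2z^2+a_3z^3+\cdots$ in a local parameter. For fixed $s_0$, the coefficients $a_0,\dots,a_3$ are independent linear forms in $s_1$. The condition reads $a_1=2a_2=3a_3=0$. In every characteristic, this has codimension at least $2$ for each point.

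(c) \emph{Some combination $\lambda s_0+\mu s_1$ with $(\lambda:\mu)\in\PP^1$ vanishes on $2x_1+2x_2$ for two distinct points $x_1,x_2$.} This has codimension $4$ for each triple $(x_1,x_2,(\lambda:\mu))$.

The first two conditions vary in one-dimensional families and the third in a three-dimensional family. So there is a dense open subset of $H^2$ on which none of them holds. As $k$ is infinite, it contains a pair defined over $k$.

This pair defines a finite separable morphism $X\to\PP^1_k$. Each geometric fibre contains at most one ramification point, and the different exponent there is at most $2$. After composing with an automorphism of $\PP^1_k$, we may assume that the morphism is \'etale over $\infty$.

Since $X$ is smooth, $R\otimes_k\bar k$ is integrally closed. Hence the multiplicity of a root of $\Delta$ in $\bar k$ is the sum of the different exponents above it, which is at most $2$. Now apply Lemma \ref{shift}.
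\end{proof}

\begin{lemma}\label{pointedpencil}
If $x_0\in X(k)$, then $X$ has a good coordinate with a pole at $x_0$.
\end{lemma}
\begin{proof}
The smooth locus of $X$ has infinitely many closed points with separable residue field. Let $D$ be a sum of distinct such points, other than $x_0$. If $\deg D$ is large, Riemann--Roch gives $T\in H^0(X,\OO(x_0+D))$ with a pole at $x_0$. All poles of $T$ are simple and have separable residue fields. So the finite flat morphism defined by $T$ is \'etale over $\infty$. Apply Lemma \ref{shift}.
\end{proof}

Now fix a good coordinate $T$. Let $\Lambda$ be an algebraic closure of $\kappa(T)$, and put
\[
E=k(X)\otimes_{\kappa(T)}\Lambda=R\otimes_{k[T]}\Lambda k,\qquad E_c=R/(T-c)\quad(c\in\kappa).
\]
These are \'etale algebras over $\Lambda k$ and $k$ respectively, so $\delta$ extends to them. Note that $\delta T=0$ in $E$. The algebras $E_c$ are the members of a pencil, and $E$ is its geometric generic member.

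\begin{lemma}\label{field}
The algebra $E$ is a field, and $k$ is algebraically closed in it.
\end{lemma}
\begin{proof}
It suffices to show that $E\otimes_k\bar k=\bar k(X)\otimes_{\kappa(T)}\Lambda$ is a field.

Let $\kappa(C)/\kappa(T)$ be a finite Galois extension. Then $\bar k(C)/\bar k(T)$ is Galois and unramified outside $\PP^1(\kappa)$, whereas $\bar k(X)/\bar k(T)$ is unramified over $\PP^1(\kappa)$. Their intersection is unramified everywhere, so it equals $\bar k(T)$. The two extensions are therefore linearly disjoint.

It follows that $\bar k(X)\otimes_{\kappa(T)}\Lambda_s$ is a field, where $\Lambda_s\subset\Lambda$ is the separable closure of $\kappa(T)$. It is separable over $\bar k(T)\otimes_{\kappa(T)}\Lambda_s$. Hence it is linearly disjoint from the purely inseparable field extension $\bar k(T)\otimes_{\kappa(T)}\Lambda$.
\end{proof}

Let $\Lambda_1\subset\Lambda$ be a finite extension of $\kappa(T)$, not necessarily separable. Then $E_1=k(X)\otimes_{\kappa(T)}\Lambda_1$ is a function field in one variable over $k$. It is stable under $\delta$, and $E$ is the union of these fields.

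\begin{lemma}\label{vertical}
Let $w$ be a place of $E_1/k$ which is nontrivial on $\Lambda_1$. Then $\delta$ preserves $\OO_w$ and $\mathfrak{m}_w$. If $T$ has a pole at a $k$-point of $X$, then some such $w$ has residue field $k$.
\end{lemma}
\begin{proof}
Let $C$ be the smooth projective $\kappa$-curve with function field $\Lambda_1$, and put $Y=X\times_{\PP^1_k}C_k$. The generic fibre of $Y\to C_k$ is the spectrum of $E_1$.

The place $w$ lies above a point $u\in C(\kappa)\subset C_k(k)$. The local ring of $C_k$ at $u$ is a localization of $\OO_{C,u}\otimes_\kappa k$. So it is preserved by $\delta$, and it has a uniformizer $z\in\Lambda_1$ with $\delta z=0$. The image of $u$ in $\PP^1$ lies in $\PP^1(\kappa)$, so $Y\to C_k$ is finite \'etale over $u$. Thus $\OO_w$ is a local ring of $Y$, it is preserved by $\delta$, and $\mathfrak{m}_w=z\OO_w$.

For the last assertion, let $x_0$ be the given pole and choose $u$ above $\infty$. Then $(x_0,u)$ is a $k$-point of $Y$.
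\end{proof}

\begin{proposition}\label{generic}
We have $\Y_f(E)=\Y_f(k)$ in each of the following cases.
\begin{enumerate}
\item Every irreducible factor of $\Delta$ has multiplicity at most $2$.
\item The function $T$ has a pole at a $k$-point of $X$, and $\Y_f(k)=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\in\Y_f(E)$, and choose $\Lambda_1$ with $y\in E_1$.

In the second case, take a place with residue field $k$ as in Lemma \ref{vertical}. By Lemma \ref{poles}, $y$ is integral there. The derivation induced on the residue field is $\delta$. So the residue of $y$ lies in $\Y_f(k)$, which is empty. Hence $\Y_f(E)$ is empty too.

In the first case, suppose that $y\notin k$. By Lemma \ref{field}, $y$ is transcendental over $k$, so it has a pole at some place of $E_1/k$. By Lemmas \ref{vertical} and \ref{poles}, this place is trivial on $\Lambda_1$. Extend it to $E$. We obtain a place $w$ of the function field $E/\Lambda$ which is trivial on $k$ and satisfies $w(y)<0$. Let $v$ be the place of $\Lambda k$ below $w$.

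Since $v$ is trivial on $k$, both $t$ and the discriminant of a basis of $k/\kappa(t)$ are units at $v$. Hence $v(dt)=0$ by (\ref{dt}) and (\ref{disc}). In particular, $v(\delta h)\geq v(h)-1$ for all $h\in\Lambda k$. Moreover $k[T]\subset\OO_v$, because $T\in\Lambda$.

We claim that $v(\Delta)\leq2$. Distinct monic irreducible factors of $\Delta$ generate the unit ideal of $k[T]$, so at most one of them, say $P$, has positive valuation. If $v(P)\geq2$, then $P^\delta(T)=\delta(P(T))$ also has positive valuation. This is impossible, as $P$ and $P^\delta$ are coprime. So $v(P)\leq 1$, and the claim follows.

By (\ref{dt}) and (\ref{disc}), we now have $w(dt)\leq2$. Lemma \ref{poles} gives $w(y)\geq0$, a contradiction.
\end{proof}

Next we pass from the generic member of the pencil to the special ones.

\begin{proposition}\label{special}
Suppose that $\Y_f(E)=\Y_f(k)$. Then, for all but finitely many $c\in\kappa$, the algebra $E_c$ is a field and $\Y_f(E_c)=\Y_f(k)$.
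\end{proposition}
\begin{proof}
Write $e_ie_j=\sum_l\gamma_{ijl}e_l$ with $\gamma_{ijl}\in k[T]$. Let $S$ be a finite set of places of $k/\kappa$ which contains the poles of $t$, the zeros and poles of $dt$, and the poles of the coefficients of all $\gamma_{ijl}$. Let $A\subset k$ be the ring of $S$-integers. We proceed in three steps.

\emph{Step 1: $E_c$ is a field for almost all $c$.} The ring $R_A=\bigoplus_i A[T]e_i$ is a finitely generated $\kappa[T]$-algebra. Its geometric generic fibre $R_A\otimes_{\kappa[T]}\Lambda$ is a subring of $E$, hence a domain. Geometric integrality of fibres is a constructible condition (\cite[9.7.7]{EGA}). So $R_A/(T-c)$ is a domain for almost all $c$, and then $E_c$ is its fraction field. We consider only such $c$ from now on.

\emph{Step 2: the solutions form a bounded family.} We claim that there is a finite-dimensional $\kappa$-subspace $V\subset k$ such that
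\begin{equation}\label{bounded}
\Tr_{E_c/k}(\Delta(c)\,y\,e_i)\in V
\end{equation}
for almost all $c$, all $y\in\Y_f(E_c)$ and all $i$.

Let $w$ be a place of $E_c$ above a place $v\notin S$. Then $w(t)\geq0$, and $w(dt)\leq v(\Delta(c))$ by (\ref{dt}) and (\ref{disc}). If $m=-w(y)>0$, Lemma \ref{poles} gives $(q-1)m\leq v(\Delta(c))+1$. Hence $m\leq v(\Delta(c))\leq w(\Delta(c))$. Thus $\Delta(c)y$ is integral over $A$, and the traces in (\ref{bounded}) lie in $A$.

Now let $v\in S$. Choose $a\in k^*$ with $a\gamma_{ijl}\in\OO_v[T]$ for all $i,j,l$. The $\OO_v$-span of the elements $ae_i$ in $E_c$ is closed under multiplication, so these elements are integral over $\OO_v$. Their discriminant is $a^{2n}\Delta(c)$. For almost all $c$, the value $v(\Delta(c))$ is the least valuation of a coefficient of $\Delta$. For such $c$, (\ref{dt}) and (\ref{disc}) bound $w(dt)$ from above for all $w|v$, independently of $c$. Since $e(w|v)\leq n$, Lemma \ref{poles} then bounds $w(y)$ from below, independently of $c$ and $y$.

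So the traces in (\ref{bounded}) have no poles outside $S$ and poles of bounded order in $S$. This proves the claim.

\emph{Step 3: specialization.} The ring $R[\Delta^{-1}]$ is \'etale over $k[T,\Delta^{-1}]$. So it carries a unique extension of $\delta$ with $\delta T=0$, and it contains the basis $e_1^*,\dots,e_n^*$ dual to $e_1,\dots,e_n$ for the trace form. Let $b_1,\dots,b_r$ be a basis of $V$. Take variables $\xi=(\xi_{ij})$ with $\delta\xi_{ij}=0$, and put
\[
\eta=\Delta^{-1}\sum_{i,j}\xi_{ij}\,b_j\,e_i^*\ \in R[\Delta^{-1}][\xi].
\]
A $\kappa$-point of $\Aff^1\times\Aff^{nr}$ with first coordinate $c$ specializes $\eta$ to an element of $E_c$. Likewise, a $\Lambda$-point with first coordinate $T$ specializes $\eta$ to an element of $E$. These specializations commute with $\delta$. By Step 2, for almost all $c$ every element of $\Y_f(E_c)$ arises in this way.

For a large integer $N$, write
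\[
\Delta^N(\eta^q-\eta+t\,\delta\eta-f)=\sum_iG_ie_i,\qquad \Delta^N\eta=\sum_iH_ie_i
\]
with $G_i,H_i\in k[T,\xi]$. Expand these polynomials in a basis of $k$ over $\kappa$, so that their components lie in $\kappa[T,\xi]$. Let $Z\subset\Aff^1_\kappa\times\Aff^{nr}_\kappa$ be the locally closed subset on which all components of $G_1,\dots,G_n$ vanish and some component of $H_2,\dots,H_n$ does not.

A $\kappa$-point above $c$ lies in $Z$ exactly when it specializes $\eta$ into $\Y_f(E_c)\setminus k$. The chosen basis of $k$ remains linearly independent over $\Lambda$ in $\Lambda k$. So a $\Lambda$-point above $T$ lies in $Z$ exactly when it specializes $\eta$ into $\Y_f(E)\setminus\Lambda k$. By hypothesis this set is empty.

Hence the image of $Z$ in $\Aff^1_\kappa$ misses the generic point. It is constructible by Chevalley's theorem, so it is finite. Therefore $\Y_f(E_c)\subset k$ for almost all $c$.
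\end{proof}

\begin{theorem}\label{stable}
Let $X$ be a regular projective geometrically integral curve over $k$. Suppose either that $X$ is smooth, or that $X(k)\neq\emptyset$ and $\Y_f(k)=\emptyset$. Then $X$ has infinitely many closed points $x$ such that $k(x)/k$ is separable and $\Y_f(k(x))=\Y_f(k)$.
\end{theorem}
\begin{proof}
Choose a good coordinate by Lemma \ref{smoothpencil} in the first case and by Lemma \ref{pointedpencil} in the second. By Propositions \ref{generic} and \ref{special}, for almost all $c\in\kappa$ the fibre $\pi^{-1}(c)$ is a single closed point, and its residue field $E_c$ has the required properties.
\end{proof}

\section{Smoothly PAC algebraic extensions}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $\kappa$ be a countable algebraically closed field of characteristic $p>0$, and let $q=p^3$. There are smoothly PAC separable algebraic extensions $K_1$ and $K_2$ of $\kappa(t)$ with the following properties.
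\begin{enumerate}
\item The curve $y^q-y=tx^q$ has exactly $q$ points over $K_1$. Thus $K_1$ is not ample.
\item The field $K_2$ is ample, and the curve $y^q-y=tx^q+t^p$ has no point over $K_2$. Thus $K_2$ is not PAC.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $f=0$ to construct $K_1$ and $f=t^p$ to construct $K_2$. Fix a separable closure $\Omega$ of $\kappa(t)$. Consider the triples $(k,X,U)$ in which $k\subset\Omega$ is finite over $\kappa(t)$, $X$ is a regular projective geometrically integral $k$-curve, and $U\subset X$ is nonempty and open. If $f=0$, we require $X$ to be smooth. If $f=t^p$, we require $X$ to be smooth or to have a $k$-point.

As $\kappa$ is countable, there are countably many such triples up to isomorphism. Arrange them in a sequence $(k_j,X_j,U_j)_{j\geq0}$ in which each occurs infinitely often.

We define finite extensions $\kappa(t)=L_0\subset L_1\subset\cdots$ inside $\Omega$ with $\Y_f(L_j)=\Y_f(L_0)$. If $k_j\not\subset L_j$, put $L_{j+1}=L_j$. Otherwise the base change of $X_j$ to $L_j$ is regular, since $L_j/k_j$ is separable. Theorem \ref{stable} applies to it; for $f=t^p$ we use here that $\Y_f(L_j)=\emptyset$ by Lemma \ref{base}. We obtain a closed point above $U_j$ whose residue field is separable over $L_j$ and contains no new solutions. Let $L_{j+1}$ be a copy of this field in $\Omega$.

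Let $K$ be the union of the $L_j$. Then $\Y_f(K)=\Y_f(\kappa(t))$, and $U(K)\neq\emptyset$ for every triple $(k,X,U)$ with $k\subset K$. Since $U$ is arbitrary, $X(K)$ is infinite for every such $X$.

Every smooth projective geometrically connected $K$-curve is defined over some $L_j$. So it has infinitely many $K$-points, and $K$ is smoothly PAC by Lemma \ref{curves}.

Let $f=0$. By Lemma \ref{base} we have $\Y_0(K)=\F_q$, and Lemma \ref{points} gives $W_0(K)=\{0\}\times\F_q$. As $W_0$ is smooth, $K$ is not ample.

Let $f=t^p$. The same lemmas give $W_f(K)=\emptyset$. As $W_f$ is geometrically integral, $K$ is not PAC. Finally, let $C$ be a smooth $K$-curve with a $K$-point. We may assume that $C$ is affine and connected, and then it is geometrically integral. The curve and the point are defined over some $L_j$. Its regular projective model over $L_j$ occurs in our list, so $C(K)$ is infinite. Hence $K$ is ample.
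\end{proof}

\begin{corollary}\label{further}
Let $K$ be $K_1$ or $K_2$. Then:
\begin{enumerate}
\item $\Br(K)=0$, and $H^1(K,A)=0$ for every abelian variety $A$ over $K$.
\item The perfect closure of $K$ is PAC.
\item The henselization of $K$ at every nontrivial valuation is separably closed.
\end{enumerate}
\end{corollary}
\begin{proof}
Severi--Brauer varieties and torsors under abelian varieties are smooth, projective and geometrically connected. This gives (1), and (2) is Lemma \ref{perfect}. By a theorem of Frey and Prestel, every henselization of a PAC field at a nontrivial valuation is separably closed (\cite[Cor. 11.5.5]{FJ}). Passing to the perfect closure does not change decomposition groups, so (3) follows from (2).
\end{proof}

\begin{remark}
Take $\kappa=\overline{\F}_p$. Then the phenomena found in \cite{Hr} and \cite{GJ} occur in transcendence degree one over $\F_p$. An example of the latter with finite transcendence degree is asked for in \cite[Problem 11.5.9(b)]{FJ}. Several problems from that book have been treated recently (\cite{Sol}), and we make no claim of priority for this consequence.
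\end{remark}

\section{Examples}

In this section we give examples over an arbitrary base field. They have infinite transcendence degree, but they control all non-smooth curves over the base at once.

\subsection{Transcendental extensions}

Call a curve \emph{non-conservative} if it is regular, projective and geometrically integral, but not smooth. This property is preserved by separable field extensions.

\begin{lemma}\label{nomap}
Let $W$ be a non-conservative curve and $X$ a smooth projective geometrically connected curve over a field $k$. Then $W(k(X))=W(k)$.
\end{lemma}
\begin{proof}
A $k(X)$-point of $W$ extends to a morphism $X\to W$. If this morphism is not constant, then it is faithfully flat, because $W$ is a regular curve. Smoothness then descends from $X$ to $W$ (\cite[17.7.7]{EGA}), a contradiction. So the image is a closed point. Its residue field embeds in $k(X)$ and therefore equals $k$.
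\end{proof}

\begin{theorem}\label{tower}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item There is a smoothly PAC regular extension $K/k$ such that $W(K)=W(k)$ for every non-conservative $k$-curve $W$.
\item There is a smoothly PAC regular extension of $k$ which is not ample.
\end{enumerate}
\end{theorem}
\begin{proof}
Well-order the smooth projective geometrically connected $k$-curves, and adjoin their function fields one after another, taking unions at limit steps. We obtain a regular extension $k'/k$. By Lemma \ref{nomap} and transfinite induction, $W(k')=W(k)$ for every non-conservative $W$.

Repeat the construction, and let $K$ be the union of $k\subset k'\subset k''\subset\cdots$. A nonempty open subset of a smooth projective geometrically connected $K$-curve is defined at some stage, and it acquires a point at the next. So $K$ is smoothly PAC by Lemma \ref{curves}. This proves (1).

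Let $W$ be the regular projective model of $W_0$ over $k(t)$. By Lemmas \ref{points} and \ref{base}, the set $W(k(t))$ is finite, and it contains the smooth point $(0,0)$. If $W$ were smooth, it would have genus zero and be isomorphic to $\PP^1$. So $W$ is non-conservative, and (2) follows by applying (1) to $k(t)$.
\end{proof}

\subsection{Other non-conservative curves}

Lemma \ref{nomap} cannot replace Proposition \ref{generic}. The extension $\Lambda/\kappa(T)$ is inseparable, and a non-conservative curve can gain a point in every member of a pencil.

\begin{example}
Let $p$ be odd. Consider the smooth rational curve $y^2=T-t$ over $\kappa(t)$. Its fibre over $T=c\in\kappa$ has residue field $\kappa(t)(\sqrt{c-t})$. The curve $y^2=x^p-t$, whose regular projective model is non-conservative, has the new point $(c^{1/p},\sqrt{c-t})$ over this field.
\end{example}

We avoided this by taking $q$ large, so that a pole of a solution requires more ramification than the pencil has. Our method therefore does not reach all non-conservative curves over an algebraic extension. In view of Theorems \ref{main} and \ref{tower}, we expect that the following stronger statement holds.

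\begin{conjecture}
There is a smoothly PAC separable algebraic extension $K$ of $\F_p(t)$ over which every non-conservative curve has only finitely many rational points.
\end{conjecture}

\begin{thebibliography}{EGAIV}

\bibitem[BSF]{BSF} L. Bary-Soroker and A. Fehm, \emph{Open problems in the theory of ample fields}, arXiv:1106.1310.

\bibitem[EGAIV]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GJ]{GJ} W.-D. Geyer and M. Jarden, \emph{Non PAC fields whose Henselian closures are separably closed}, Math. Res. Lett. 8 (2001).

\bibitem[Hr]{Hr} E. Hrushovski, \emph{A non-PAC field whose maximal purely inseparable extension is PAC}, Israel J. Math. 85 (1994).

\bibitem[JP]{JP} M. Jarden and B. Poonen, \emph{Galois points on varieties}, J. Ramanujan Math. Soc. 31 (2016).

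\bibitem[JY]{JY} W. Johnson and J. Ye, \emph{Curve-excluding fields}, preprint, 2023.

\bibitem[Ko]{Kollar} J. Koll\'ar, \emph{Algebraic varieties over PAC fields}, Israel J. Math. 161 (2007).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Big fields that are not large}, arXiv:2004.08989.

\bibitem[Oe]{Oes} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).

\bibitem[Po]{Pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).

\bibitem[Ro]{Ros} M. Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. 43 (1957).

\bibitem[Se]{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[Sol]{Sol} \emph{Solutions to some open problems in Field Arithmetic}, arXiv:2612.50337.

\bibitem[St]{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

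\bibitem[Ta]{Tate} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. 3 (1952).

\bibitem[Vo]{Vol} J. F. Voloch, \emph{A Diophantine problem on algebraic curves over function fields of positive characteristic}, Bull. Soc. Math. France 119 (1991).

\end{thebibliography}

\end{document}
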